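\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{tcolorbox}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{sketch}{Intuition \& Sketch}

\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\brac}[1]{\langle #1\rangle}
\newcommand{\Obj}{\mathcal{O}}
\newcommand{\J}{\bar J}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Eh}{\hat{\mathbb{E}}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator{\Disc}{Disc}

\title{A Short Proof of the CHANI Convergence Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
CHANI is a layered network of spiking neurons trained by a local rule. Jaffard, Vaiter and Reynaud-Bouret proved that its hidden neurons converge to detectors of feature correlations, and characterized when its limit classifies without noise. We give a short, self-contained proof of this theorem. We observe that the two synapses a hidden neuron has to find always carry equal weights, and we compare the network, spike by spike, with an ideal one that does not learn. After one application of Hoeffding's inequality, the argument is deterministic. It also needs a weaker hypothesis. With $L$ hidden layers trained on $M$ objects each, and an output layer trained on $N$ objects, the presentation time only has to dominate $\ln(NM^{L-1})$, instead of $NM^{L-1}$.
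\end{abstract}

\section{Introduction}

A biological synapse has access to little more than the spikes around it. Since \citet{hebb}, it has been conjectured that updates based on such information are enough to organize neurons into assemblies that represent concepts. Proving this in a spiking neural network with several layers is delicate, because each layer is trained on the random output of layers that were themselves trained imperfectly.

The network CHANI (Correlation-based Hawkes Aggregation of Neurons with bio-Inspiration) of \citet{chani} is a model in which this can be done. Its neurons follow a discrete-time Hawkes process, and each one updates its weights by expert aggregation. The main theorem of that article (Section 3.1 there) identifies the limit of the trained network and says when this limit is an ideal classifier. The present work gives a simpler proof.

\medskip
\noindent\textbf{Contributions.} We prove the whole theorem, for any depth and without assuming that the input neurons are independent of each other (Theorem~\ref{th main}).

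\noindent$\bullet$ A hidden neuron is built from two parents. We use the fact that their \emph{realized} gains are equal, and not only their expected gains. Its distance to its limit is then twice the weight it puts on the other neurons, and this weight is exponentially small as soon as one empirical frequency stays away from zero. Errors therefore do not build up with depth (Theorem~\ref{th hidden}).

\noindent$\bullet$ All the randomness is handled at once, on an event defined without reference to the weights (Proposition~\ref{prop compare}). The same estimate serves for training, pruning and the output layer. No conditioning on earlier rounds is needed.

\noindent$\bullet$ As a by-product, the condition $T/(NM^{L-1})\to\infty$ on the presentation time $T$ is relaxed to $T/\ln(NM^{L-1})\to\infty$.

\medskip
\noindent\textbf{Related work.} To our knowledge, the only earlier proof is that of \citet[Appendix C]{chani}. At each layer, it applies two conditional concentration bounds, compares three versions of the cumulated gains, and computes expected triple products by counting common ancestors. It then passes the errors to the next layer through the Lipschitz bound for the softmax \citep{gao}, which multiplies them by a factor of order $\sqrt M$. We need neither the counting nor this recursion. In exchange, we do not track the dependence on the layer sizes, which their finite-sample bounds do.

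Several ingredients come from that proof: the coupling of networks through shared uniform variables, the use of sparsity to silence the neurons whose features never occur together, and the counting argument behind Theorem~\ref{th classes}, which we only shorten. The form of the limit output weights goes back to the network HAN of \citet{han}, which has no hidden layer; see \citet{decision} for a continuous-time variant. Making a deviation bound uniform, so that it applies to a random parameter, is a standard device of learning theory \citep{vc}.

Guarantees for other local rules were obtained by \citet{lynch} for hierarchical concepts, by \citet{dabagia} for neuronal assemblies, and by \citet{dexheimer} for spike-timing-dependent plasticity. These works concern different models. The only external results we use are Hoeffding's inequality and the Borel--Cantelli lemmas.

\section{Presentation of the network learning algorithm}

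We recall the model of \citet{chani}. We write $[n]=\{1,\dots,n\}$, $x^E=(x^e)_{e\in E}$, and $\brac{x_e}_{e\in E}$ for the average of the $x_e$ over $E$. The letter $C$ denotes constants that may change from line to line and do not depend on $M$, $N$ or $T$.

\subsection{The input layer}

Each object has a nature $o$ in a finite set $\Obj$, which is partitioned into at least two nonempty classes $k\in K$. There is one input neuron for each feature $i$ in a finite set $I$. An object is presented during $T$ time steps. The input vectors $X^I_t\in\{0,1\}^I$ are independent across time steps and presentations, with a law $\mu_o$ that depends only on the nature presented. The \emph{correlations} of $S\subset I$ are
\[
\rho_o(S)=\mu_o(x^i=1\text{ for all }i\in S),\qquad
\rho(S)=\brac{\rho_o(S)}_{o\in\Obj},\qquad
\rho^k(S)=\brac{\rho_o(S)}_{o\in k}.
\]

\subsection{The hidden layers}

There are $L\ge1$ hidden layers. Set $\hat J_0=I$ and $S_i=\{i\}$. Given $\hat J_{l-1}$, the set $J_l$ of \emph{candidates} of depth $l$ consists of the pairs $j=\{a,b\}\subset\hat J_{l-1}$ with $S_a\cap S_b=\emptyset$. We call $a$ and $b$ the \emph{parents} of $j$, and set $S_j=S_a\cup S_b$. If several pairs give the same set, one may keep all of them or choose one by a fixed rule; the proof covers both conventions.

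The weights $w^j=(w^{h\to j})_{h\in\hat J_{l-1}}$ of $j$ form a probability vector. With independent uniform variables $U^j_t$ on $(0,1)$ and a bias $\nu$, its spikes are
\begin{equation}\label{eq spike}
X^j_t=\ind\big\{U^j_t<w^j\cdot X^{\hat J_{l-1}}_{t-1}-\nu\big\},\qquad t\in[T],
\end{equation}
where all activities are zero at time $0$. An extra index $m$ or $o$ specifies the presentation.

The layers are built in order. In the \emph{training phase} of layer $l$, $M$ objects are presented, after which its weights are frozen. In its \emph{selection phase}, each nature is presented once, and a threshold $s_l\in(0,1]$ determines the neurons that are kept:
\[
\hat J_l=\Big\{j\in J_l:\ \max_{o\in\Obj}\brac{X^j_{o,t}}_{t\in[T]}\ge s_l\Big\}.
\]
The algorithm stops if this set is empty.

\subsection{The output layer}

Each class $k$ has an output neuron, whose weights $w^k$ form a probability vector on $\hat J_L$. It spikes at time $t$ with conditional probability $w^k\cdot X^{\hat J_L}_{t-1}$. This layer is trained last, on $N$ objects, so there are $2L+1$ phases in all. We write $o_m$ for the nature of the $m$th object of a phase.

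\subsection{Learning and local rules}

At the end of its training phase, the cumulated gains of a candidate $j=\{a,b\}\in J_l$ are
\begin{equation}\label{eq gain hid}
G^{h\to j}=\sum_{m=1}^M\brac{X^a_{m,t}X^b_{m,t}X^h_{m,t}}_{t\in[T]},\qquad h\in\hat J_{l-1}.
\end{equation}
Those of an output neuron $k$ are
\begin{equation}\label{eq gain out}
G^{j\to k}=N\big(R^{j,k}-\brac{R^{j,k'}}_{k'\ne k}\big),\qquad
R^{j,k}=\brac{X^j_{m,t}}_{m:\,o_m\in k,\ t\in[T]},\qquad j\in\hat J_L.
\end{equation}
The Exponentially Weighted Average (EWA) rule \citep{cbl}, with learning rates $\eta^l$, gives the final weights
\[
w^{h\to j}\propto\exp(\eta^lG^{h\to j}),\qquad w^{j\to k}\propto\exp(\eta^{L+1}G^{j\to k}).
\]
The gains involve only layers that are already frozen. The values taken by the weights during training thus play no role, and $w$ always denotes the final weights.

\subsection{Measure of the network performance}

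The \emph{feature discrepancy} of a neuron $j$ of depth $L$ for the class $k$ is
\[
\Disc^{j\to k}=\rho^k(S_j)-\brac{\rho^{k'}(S_j)}_{k'\ne k}.
\]

\begin{definition}[Ideal network, strong feasibility]
Consider a network with fixed weights, presented with nature $o$, at a time $t>L+1$. It is \emph{ideal} if, for all $o$, each hidden neuron $j$ spikes with probability $\rho_o(S_j)$ times a positive constant that depends only on its layer, and each output neuron $k$ spikes with positive probability exactly when $o\in k$.

A family $(q^k)_{k\in K}$ of probability vectors on a set $H$ of neurons of depth $L$ is \emph{strong feasible} for $H$ if, for all $k$ and $o$, the sum $\sum_{j\in H}q^{j\to k}\rho_o(S_j)$ is positive exactly when $o\in k$.
\end{definition}

\section{Main theoretical results}\label{sec results}

We state the theorem first, then its assumptions and the steps leading to it. The proofs are in Appendix~\ref{app proofs}.

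\subsection{Main theorem}

Set $\gamma_l=2^{1-2^l}$ and $\J_0=I$. Let $\J^*_l$ be the set of candidates built from $\J_{l-1}$, and
\[
\J_l=\Big\{j\in\J_l^*:\ \max_{o\in\Obj}\gamma_l\rho_o(S_j)>s_l\Big\},\qquad
\J_L^k=\operatorname*{arg\,max}_{j\in\J_L}\Disc^{j\to k}.
\]
We take $\J_L\neq\emptyset$, since the limit is otherwise undefined. The \emph{limit network} has layers $\J_l$ and weights $\bar w$, where $\bar w^j$ is uniform on the two parents of $j$, and $\bar w^k$ is uniform on $\J^k_L$.

An almost sure statement requires a joint law for the runs with different $(M,N,T)$. We let them read the same random numbers: for each phase, each nature $o$ and each $r\ge1$, the inputs and uniform variables of the $r$th presentation of $o$ are drawn once, for all $t\ge1$. Other joint laws are treated in Section~\ref{sec discussion}.

\begin{theorem}\label{th main}
In the CHANI EWA framework of Section~\ref{sec framework}, there is a constant $c>0$ with the following property. Almost surely, along every sequence of parameters such that
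\begin{equation}\label{eq regime}
N\to\infty,\qquad \frac{T}{\ln(NM^{L-1})}\to\infty,\qquad N^{-1/2}e^{c\sqrt M}\to\infty,
\end{equation}

\noindent$\bullet$ eventually $\hat J_l=\J_l$ for all $l\in[L]$;

\noindent$\bullet$ the hidden and output weights converge: $w\to\bar w$.

\noindent If Assumption~\ref{ass binary} (binary correlations) also holds, the following are equivalent:

\noindent(a) the family $(\bar w^k)_{k\in K}$ is strong feasible for $\J_L$;

\noindent(b) some family is strong feasible for $\J_L$;

\noindent(c) Assumption~\ref{ass decomp} (class decomposition) holds.

\noindent When they hold, the limit network is ideal.
\end{theorem}

The theorem of \citet{chani} has the same conclusions, with $T/(NM^{L-1})\to\infty$ as the second condition in \eqref{eq regime}. It is therefore contained in Theorem~\ref{th main}.

\subsection{CHANI EWA framework}\label{sec framework}

The framework consists of the following five assumptions, all from \citet{chani}.

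\begin{assumption}[EWA]
The learning rates are $\eta^l=\sqrt{8\ln\abs{\hat J_{l-1}}/M}$ for $l\in[L]$, and $\eta^{L+1}=\abs{\Obj}^{-1}\sqrt{2\ln\abs{\J_L}/N}$.
\end{assumption}

\begin{assumption}[Balanced]
Within a training phase, all natures are presented equally often.
\end{assumption}

\begin{assumption}[$1/2$ bias]
$\nu=1/2$.
\end{assumption}

\begin{assumption}[Decreasing correlation]\label{ass decr}
If $\rho(S)>0$ and $i\notin S$, then $\rho(S\cup\{i\})<\rho(S)$.
\end{assumption}

\begin{assumption}[Sparse features]\label{ass sparse}
For $0\le l\le L$ and $o\in\Obj$, at most half of the neurons $j\in\J_l$ satisfy $\rho_o(S_j)>0$. For $l\in[L]$, every $S\subset I$ of size $2^l$ that is not the set of a neuron of $\J_l$ satisfies $\max_o\gamma_l\rho_o(S)<s_l$.
\end{assumption}

Every neuron of $\J_L$ has $\rho_o(S_j)>0$ for some $o$, so sparsity gives $\abs{\J_L}\ge2$. The earlier layers contain pairs of parents, hence $\abs{\J_l}\ge2$ for all $l$.

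\subsection{Comparison with an ideal network}

Let $V$ be the finite set of all hidden neurons that can ever be formed, and $d(j)$ the depth of $j$. The $t$th \emph{wave} of a presentation is the collection
\[
\big(X^I_t,\ (U^j_{t+d(j)})_{j\in V}\big).
\]
Distinct waves are made of distinct variables, so they are independent. We write $\Prob_o$ and $\E_o$ for the law of a wave of nature $o$ and its expectation. By \eqref{eq spike}, once the weights are frozen, the spikes $X^j_{t+d(j)}$ are determined by the $t$th wave, and $X^j_t=0$ for $t\le d(j)$. Within a wave, we drop the time index.

In each phase, the algorithm reads the spikes of a single frozen layer $H$, of depth $d$, and presents each nature $n$ times:
\begin{center}
\begin{tabular}{|l|c|c|c|}
\hline
Phase & $H$ & $d$ & $n$\\
\hline
training of layer $l$ & $\hat J_{l-1}$ & $l-1$ & $M/\abs{\Obj}$\\
selection of layer $l$ & $J_l$ & $l$ & $1$\\
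training of the output layer & $\hat J_L$ & $L$ & $N/\abs{\Obj}$\\
\hline
\end{tabular}
\end{center}
Let $\Eh_o$ be the average over the first $T-d$ waves of the $n$ presentations of $o$. For any function $f$ with $f(0)=0$,
\begin{equation}\label{eq theta}
\brac{f(X^H_{m,t})}_{m:\,o_m=o,\ t\in[T]}=\theta\,\Eh_of(X^H),\qquad\theta=1-d/T.
\end{equation}

The \emph{ideal spikes} of a wave are defined, without any weights, by
\begin{equation}\label{eq Z}
Z^i=X^i\quad(i\in I),\qquad Z^j=Z^aZ^b\,\ind\{U^j<1/2\}\quad(j=\{a,b\}\in V).
\end{equation}
Call $j\in\J_l^*$ \emph{live} if $\rho(S_j)>0$, and \emph{dead} otherwise. All the neurons of $\J_l$ are live. We extend $\bar w$ to $\J^*_l$ by taking $\bar w^j$ uniform on the parents if $j$ is live, and uniform on $\J_{l-1}$ if $j$ is dead.

\begin{proposition}\label{prop ideal}
Let $j=\{a,b\}\in\J_l^*$. Then:

\noindent(i) $\E_oZ^j=\gamma_l\rho_o(S_j)$ for all $o$;

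\noindent(ii) $(\bar w^j\cdot Z^{\J_{l-1}}-\frac12)_+=\frac12Z^aZ^b$;

\noindent(iii) for $h\in\J_{l-1}\setminus\{a,b\}$, the gap $\kappa^{h\to j}=\brac{\E_o[Z^aZ^b(1-Z^h)]}_{o\in\Obj}$ is positive if $j$ is live, and zero if $j$ is dead.
\end{proposition}

\begin{proposition}\label{prop compare}
For each $T\ge2L$, there is an event $\Omega_T$, not depending on $M$ or $N$, such that $\Prob(\Omega_T^c)\le CT^{-4}$ and the following holds on $\Omega_T$. Consider a phase with parameters $(H,d,n)$, and suppose that $\hat J_l=\J_l$ for all $l<d$. Let $\varepsilon$ be the largest value of $\norm{w^j-\bar w^j}_1$ over the hidden neurons of $\J_1,\dots,\J_{d-1}$ and $H$, with $\varepsilon=0$ if $d=0$. Then, for all $o\in\Obj$ and $f:\{0,1\}^H\to\{0,1\}$,
\[
\abs{\Eh_of(X^H)-\E_of(Z^H)}\le C(\varepsilon+\delta_n),\qquad\delta_n=\sqrt{\frac{5\ln(nT)}{nT}}.
\]
\end{proposition}

\begin{tcolorbox}
\begin{sketch}[Why no conditioning is needed]
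In the ideal network, each uniform variable is compared with $0$ or $1/2$. Moving the weights by $\varepsilon$ moves these thresholds by at most $\varepsilon$. A wave whose uniform variables all stay further than $\varepsilon$ from $0$ and $1/2$ thus produces the ideal spikes, whatever the exact weights are. The remaining waves can be counted before training starts.
\end{sketch}
\end{tcolorbox}

We call a sequence of runs \emph{regular} if it satisfies \eqref{eq regime} and $\Omega_T$ holds for all but finitely many of its terms. The next two theorems are deterministic statements about such sequences.

\subsection{Hidden layers limit behavior}

Let $\beta_l=\sqrt{8\ln\abs{\J_{l-1}}}$. The constant of Theorem~\ref{th main} can be any $c>0$ such that
\begin{equation}\label{eq c}
c<\beta_l\kappa^{h\to j}\qquad\text{for all }l\in[L],\ j=\{a,b\}\in\J_l,\ h\in\J_{l-1}\setminus\{a,b\}.
\end{equation}
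Such a constant exists by Proposition~\ref{prop ideal}(iii).

\begin{theorem}\label{th hidden}
Along a regular sequence, eventually $\hat J_l=\J_l$ and $\norm{w^j-\bar w^j}_1\le e^{-c\sqrt M}$ for all $l\in[L]$ and $j\in\J_l$.
\end{theorem}

\begin{tcolorbox}
\begin{sketch}[Why errors do not build up]
EWA multiplies an error on the average gains by a factor of order $\sqrt M$. This matters when two experts have to stay tied. But a spike is its own square, so the two parents are tied whatever the previous layers do. Every other expert only has to lose by a fixed margin, and a small error cannot prevent that.
\end{sketch}
\end{tcolorbox}

\subsection{Whole network limit behavior}

\subsubsection{Output layer limit behavior}

\begin{theorem}\label{th output}
Along a regular sequence, $w^k\to\bar w^k$ for all $k\in K$.
\end{theorem}

\subsubsection{When classes are defined by feature correlations}

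For $j\in\J_L$, let $\Obj^j=\{o\in\Obj:\rho_o(S_j)>0\}$.

\begin{assumption}[Binary correlations]\label{ass binary}
There is $p\in(0,1]$ such that $\rho_o(S_j)=p$ for all $j\in\J_L$ and $o\in\Obj^j$. Moreover, the sets $\Obj^j$ all have the same size.
\end{assumption}

\begin{assumption}[Class decomposition]\label{ass decomp}
Each class is a union of sets $\Obj^j$ with $j\in\J_L$.
\end{assumption}

\begin{theorem}\label{th classes}
Under Assumption~\ref{ass binary}, statements (a), (b) and (c) of Theorem~\ref{th main} are equivalent, and they imply that the limit network is ideal.
\end{theorem}

\subsection{Discussion about almost sure convergence}\label{sec discussion}

The joint law of the runs is left unspecified by \citet{chani}, and it matters little. Convergence in probability does not depend on it. Now give each run its own random numbers, with any dependence between runs. By Proposition~\ref{prop compare} and the Borel--Cantelli lemma, a sequence satisfying \eqref{eq regime} is almost surely regular whenever $T^{-4}$ is summable along it. The conclusions of Theorem~\ref{th main} then hold. This covers every sequence with at most $T^2$ runs of each large duration $T$. In particular, for $L\ge2$ it covers every sequence of distinct triples with $T/(NM^{L-1})\to\infty$, since eventually $M,N\le T$.

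For $L=1$, the regime allows arbitrarily many values of $M$ for the same $(N,T)$, and some convention is then necessary. Indeed, with probability $\pi_T=2^{-T\abs{\Obj}\abs{J_1}}$, all the uniform variables used in the selection phase exceed $1/2$, so that $\hat J_1=\emptyset$. Take $T=N^2$ and, for each $N$, take $1/\pi_T$ different values $M\ge N$. If these runs are independent, the second Borel--Cantelli lemma shows that $\hat J_1=\emptyset$ infinitely often.

\section*{Conclusion}

The convergence of CHANI follows from one comparison with an ideal network and one exact formula for the ratio of two weights. The proof also shows where the conditions on $M$, $N$ and $T$ come from. The hidden neurons that are kept need no precise estimate of their gains. Precision is needed only to preserve ties that hold in expectation, namely for the dead candidates and for the output neurons. It would be interesting to know whether a similar argument applies to the polynomially weighted rule, which \citet{chani} also test numerically.

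\appendix

\section{Notations}

\begin{center}
\begin{tabular}{|l|l|}
\hline
Notation & Description\\
\hline
$J_l$, $\hat J_l$ & candidates and selected neurons of depth $l$ in a run\\
$\J_l^*$, $\J_l$ & their deterministic targets\\
$X$, $Z$ & actual and ideal spikes\\
$\E_o$, $\Eh_o$ & expectation and empirical average over waves of nature $o$\\
$n$, $\theta$ & presentations per nature, and delay factor $1-d/T$, in a phase\\
$\kappa^{h\to j}$ & ideal gap in average gain between a parent of $j$ and $h$\\
\hline
\end{tabular}
\end{center}

\section{Proofs of Section~\ref{sec results}}\label{app proofs}

We discard the null event on which some input vector falls outside the support of its law $\mu_o$.

\subsection{Proof of Proposition~\ref{prop ideal}}

(i) Unrolling \eqref{eq Z}, $Z^j$ is the product of the inputs $X^i$, $i\in S_j$, and of $2^l-1$ indicators $\ind\{U^v<1/2\}$. The neurons $v$ are distinct, because parents have disjoint feature sets. Hence $\E_oZ^j=2^{1-2^l}\rho_o(S_j)$.

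(ii) If $j$ is live, this is the identity $(\frac{x+y}2-\frac12)_+=\frac{xy}2$ on $\{0,1\}^2$. Suppose $j$ is dead. The inputs of $S_j$ never spike together, so $Z^aZ^b=0$. Moreover, $Z^h=1$ forces $\rho_o(S_h)>0$, which by Assumption~\ref{ass sparse} holds for at most half of the $h\in\J_{l-1}$. Since $\bar w^j$ is uniform, the left-hand side is zero too.

(iii) If $j$ is dead, then $Z^aZ^b=0$. Suppose $j$ is live. For $l=1$, the gap equals $\rho(S_j)-\rho(S_j\cup\{h\})$, which is positive by Assumption~\ref{ass decr}. For $l\ge2$, the event $\{U^h\ge1/2\}$ forces $Z^h=0$ and is independent of $Z^aZ^b$. Therefore
\[
\kappa^{h\to j}\ge\tfrac12\brac{\E_o[Z^aZ^b]}_{o\in\Obj}=\brac{\E_oZ^j}_{o\in\Obj}=\gamma_l\rho(S_j)>0.\tag*{$\square$}
\]

\subsection{Proof of Proposition~\ref{prop compare}}

For a wave, let $D=\min_{j\in V}\min(U^j,\abs{U^j-1/2})$. Note that $\Prob_o(D\le u)\le3\abs{V}u$.

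\medskip
\noindent\textbf{The event.} Hoeffding's inequality \citep{hoeffding} states that the average of $s$ independent variables with values in $[0,1]$ deviates from its mean by more than $\delta$ with probability at most $2e^{-2s\delta^2}$. Let $\Omega_T$ be the event that, for every phase, every $o$ and every $n\ge1$,
\[
\abs{\Eh_oY-\E_oY}\le\delta_n
\]
whenever $Y$ is a Boolean function of $Z^{I\cup V}$, or $Y=\ind\{D\le r/(nT)\}$ with $r\in[nT]$. For given $n$, there are at most $CnT$ such inequalities. Each involves $n(T-d)\ge nT/2$ independent waves, so it fails with probability at most $2(nT)^{-5}$. Summing over $n$ gives $\Prob(\Omega_T^c)\le CT^{-4}$.

\medskip
\noindent\textbf{The comparison.} We claim that $X^H=Z^H$ on every wave with $D>\varepsilon$. The inputs agree by definition. Suppose that the spikes agree on $\J_{l-1}$, and let $j=\{a,b\}$ belong to the next layer. By Proposition~\ref{prop ideal}(ii),
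\[
\big|(w^j\cdot X^{\J_{l-1}}-\tfrac12)_+-\tfrac12Z^aZ^b\big|\le\norm{w^j-\bar w^j}_1\le\varepsilon.
\]
As $U^j$ is further than $\varepsilon$ from $\frac12Z^aZ^b\in\{0,\frac12\}$, it lies on the same side of both numbers. Thus $X^j=\ind\{U^j<\frac12Z^aZ^b\}=Z^j$, and the claim follows by induction on the depth.

The proposition is trivial if $\varepsilon>1$. Otherwise, choose $r\in[nT]$ with $\varepsilon\le r/(nT)\le\varepsilon+1/(nT)$. On $\Omega_T$,
\begin{align*}
\abs{\Eh_of(X^H)-\E_of(Z^H)}
&\le\Eh_o\ind\Big\{D\le\frac r{nT}\Big\}+\abs{\Eh_of(Z^H)-\E_of(Z^H)}\\
&\le3\abs{V}\Big(\varepsilon+\frac1{nT}\Big)+2\delta_n.
\end{align*}
We conclude since $1/(nT)\le\delta_n$.\hfill$\square$

\subsection{Proof of Theorem~\ref{th hidden}}

By \eqref{eq regime}, $M$ and $T$ tend to infinity, so $\theta\to1$ and $\delta_n\to0$ in every phase. We argue by induction on $l$, and assume the conclusion for the hidden layers of smaller depth. Then eventually $J_l=\J_l^*$ and $\eta^l=\beta_l/\sqrt M$.

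\medskip
\noindent\textbf{Training.} Let $j=\{a,b\}\in\J_l^*$. Since spikes are $0$ or $1$, \eqref{eq gain hid} gives
\[
G^{a\to j}=G^{b\to j}=\sum_{m=1}^M\brac{X^a_{m,t}X^b_{m,t}}_{t\in[T]}.
\]
Hence $w^{a\to j}=w^{b\to j}$. For any other $h\in\J_{l-1}$, we subtract $G^{h\to j}$ and use \eqref{eq theta} to get
\begin{equation}\label{eq ratio}
\frac{w^{h\to j}}{w^{a\to j}}=\exp\big(-\beta_l\theta\sqrt M\,\hat\kappa^{h\to j}\big),\qquad
\hat\kappa^{h\to j}=\brac{\Eh_o[X^aX^b(1-X^h)]}_{o\in\Obj}.
\end{equation}
By Proposition~\ref{prop compare} and the induction hypothesis, with $n=M/\abs{\Obj}$,
\begin{equation}\label{eq kappa}
\abs{\hat\kappa^{h\to j}-\kappa^{h\to j}}\le C\big(e^{-c\sqrt M}+\delta_n\big)\to0.
\end{equation}

\noindent$\bullet$ Suppose $j$ is live. Since its parents have equal weights,
\[
\norm{w^j-\bar w^j}_1=2\sum_{h\ne a,b}w^{h\to j}\le2\sum_{h\ne a,b}\exp\big(-(\beta_l\kappa^{h\to j}+o(1))\sqrt M\big).
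\]
This tends to $0$ by Proposition~\ref{prop ideal}(iii). If $j\in\J_l$, it is eventually at most $e^{-c\sqrt M}$ by \eqref{eq c}.

\noindent$\bullet$ Suppose $j$ is dead. If $l=1$, then $X^aX^b=0$ on every wave, so $\hat\kappa^{h\to j}=0$. If $l\ge2$, then $T/\ln M\to\infty$ by \eqref{eq regime}, and \eqref{eq kappa} gives
\[
0\le\sqrt M\,\hat\kappa^{h\to j}\le C\Big(\sqrt Me^{-c\sqrt M}+\sqrt{\ln(MT)/T}\Big)\to0.
\]
In both cases the ratios \eqref{eq ratio} tend to $1$, so $w^j$ tends to the uniform vector $\bar w^j$.

\medskip
\noindent\textbf{Selection.} We now have $w^j\to\bar w^j$ for every candidate, so Proposition~\ref{prop compare} applies to the selection phase with $\varepsilon\to0$. With \eqref{eq theta} and Proposition~\ref{prop ideal}(i), it gives
\[
\max_{o\in\Obj}\brac{X^j_{o,t}}_{t\in[T]}\to\max_{o\in\Obj}\gamma_l\rho_o(S_j).
\]
If $j\in\J_l$, this limit exceeds $s_l$. Otherwise it is at most $s_l$, so $S_j$ is not the set of a neuron of $\J_l$, and the limit is strictly below $s_l$ by Assumption~\ref{ass sparse}. Hence eventually $\hat J_l=\J_l$.\hfill$\square$

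\subsection{Proof of Theorem~\ref{th output}}

By Theorem~\ref{th hidden}, Proposition~\ref{prop compare} eventually applies to the last phase, with $\varepsilon\le e^{-c\sqrt M}$ and $n=N/\abs{\Obj}$. With \eqref{eq theta} and Proposition~\ref{prop ideal}(i), we obtain
\[
R^{j,k}=\theta\brac{\Eh_oX^j}_{o\in k}=\theta\gamma_L\rho^k(S_j)+O\big(e^{-c\sqrt M}+\delta_n\big).
\]
Set $\lambda=\eta^{L+1}N\theta\gamma_L$, which is of exact order $\sqrt N$. By \eqref{eq gain out} and \eqref{eq regime},
\[
\eta^{L+1}G^{j\to k}=\lambda\Disc^{j\to k}+O\Big(\sqrt Ne^{-c\sqrt M}+\sqrt{\ln(NT)/T}\Big)=\lambda\Disc^{j\to k}+o(1).
\]
Fix $j_0\in\J_L^k$. The ratio $w^{j\to k}/w^{j_0\to k}$ then tends to $1$ if $j\in\J^k_L$, and to $0$ otherwise. As the weights sum to $1$, we get $w^k\to\bar w^k$.\hfill$\square$

\subsection{Proof of Theorem~\ref{th classes}}

By definition, a family $(q^k)_{k\in K}$ is strong feasible exactly when
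\begin{equation}\label{eq union}
k=\bigcup_{j:\ q^{j\to k}>0}\Obj^j\qquad\text{for all }k\in K.
\end{equation}
Hence (a) implies (b), and (b) implies (c). Assume (c), and let $A^k=\{j\in\J_L:\Obj^j\subset k\}$. Then $k=\bigcup_{j\in A^k}\Obj^j$, and in particular $A^k\ne\emptyset$. For every $j\in\J_L$,
\[
\Disc^{j\to k}\le\rho^k(S_j)=\frac{p\,\abs{\Obj^j\cap k}}{\abs{k}}\le\frac{p\,\abs{\Obj^j}}{\abs{k}},
\]
with equality throughout exactly when $j\in A^k$. The right-hand side does not depend on $j$, so $\J_L^k=A^k$. Thus $(\bar w^k)_{k\in K}$ satisfies \eqref{eq union}, which is (a).

Finally, Proposition~\ref{prop ideal}(ii) shows that the hidden spikes of the limit network are the ideal ones. So $j\in\J_l$ spikes with probability $\gamma_l\rho_o(S_j)$, and $k$ spikes with probability $\gamma_L\sum_j\bar w^{j\to k}\rho_o(S_j)$. Under (a), the latter is positive exactly when $o\in k$.\hfill$\square$

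\subsection{Proof of Theorem~\ref{th main}}

Since $\sum_T\Prob(\Omega_T^c)<\infty$, almost surely $\Omega_T$ holds for all large $T$. On this event, every sequence satisfying \eqref{eq regime} is regular. Theorems~\ref{th hidden} and~\ref{th output} give the convergence, and Theorem~\ref{th classes} gives the remaining statements.\hfill$\square$

\begin{thebibliography}{99}

\bibitem[Cesa-Bianchi and Lugosi(2006)]{cbl}
N.~Cesa-Bianchi and G.~Lugosi. \emph{Prediction, Learning, and Games}. Cambridge University Press, 2006.

\bibitem[Dabagia et~al.(2022)]{dabagia}
M.~Dabagia, C.~H. Papadimitriou and S.~S. Vempala. Assemblies of neurons learn to classify well-separated distributions. In \emph{Conference on Learning Theory}, 2022. arXiv:2110.03171.

\bibitem[Dexheimer et~al.(2025)]{dexheimer}
N.~Dexheimer, S.~Gaudlitz and J.~Schmidt-Hieber. Spike-timing-dependent Hebbian learning as noisy gradient descent. arXiv:2505.10272, 2025.

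\bibitem[Gao and Pavel(2017)]{gao}
B.~Gao and L.~Pavel. On the properties of the softmax function with application in game theory and reinforcement learning. arXiv:1704.00805, 2017.

\bibitem[Hebb(1949)]{hebb}
D.~O. Hebb. \emph{The Organization of Behavior}. Wiley, 1949.

\bibitem[Hoeffding(1963)]{hoeffding}
W.~Hoeffding. Probability inequalities for sums of bounded random variables. \emph{Journal of the American Statistical Association}, 58(301):13--30, 1963.

\bibitem[Jaffard et~al.(2024)]{han}
S.~Jaffard, S.~Vaiter, A.~Muzy and P.~Reynaud-Bouret. Provable local learning rule by expert aggregation for a Hawkes network. In \emph{AISTATS}, PMLR 238:1837--1845, 2024.

\bibitem[Jaffard et~al.(2025)]{decision}
S.~Jaffard, G.~Mezzadri, P.~Reynaud-Bouret and E.~Tanr\'e. Spiking neural models for decision-making tasks with learning. arXiv:2506.09087, 2025.

\bibitem[Jaffard et~al.(2026)]{chani}
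S.~Jaffard, S.~Vaiter and P.~Reynaud-Bouret. CHANI: Correlation-based Hawkes Aggregation of Neurons with bio-Inspiration. \emph{Journal of Machine Learning Research}, 27(32):1--62, 2026. arXiv:2405.18828.

\bibitem[Lynch and Mallmann-Trenn(2021)]{lynch}
N.~Lynch and F.~Mallmann-Trenn. Learning hierarchically-structured concepts. \emph{Neural Networks}, 143:798--817, 2021.

\bibitem[Vapnik and Chervonenkis(1971)]{vc}
V.~N. Vapnik and A.~Ya. Chervonenkis. On the uniform convergence of relative frequencies of events to their probabilities. \emph{Theory of Probability and its Applications}, 16(2):264--280, 1971.

\end{thebibliography}

\end{document}
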